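\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[The Constant for Dominated Martingales]{On the Best Constant in the
Inequality for Dominated Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and $p^*=\max\{p,p/(p-1)\}$. Let $c_p$ be the least constant
such that $\|\sum_{k=1}^n e_k\|_p\le c_p\|\sum_{k=1}^n d_k\|_p$ for all real
martingale difference sequences satisfying
$E[s_k\vee|e_k|]\le E[s_k\vee|d_k|]$ for every bounded nonnegative predictable
$(s_k)$. We prove that
\[ p^*-1+\frac{p^*-2}{80}\le c_p\le p^*-1+\frac{p^*-2}{10}. \]
Thus Burkholder's constant $p^*-1$ is correct to within ten percent, but it is
too small for every $p\ne2$. It is too small even for tangent sequences. We also
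show that $c_p$ equals the best constant for strong domination, and that it is
unchanged when $p$ is replaced by its conjugate. The upper bound holds in
Hilbert space.
\end{abstract}
\maketitle

\section{Introduction}

We work on a probability space with a filtration $(\mathcal F_k)$, where
$\mathcal F_0$ is trivial, and write $E_k$ for $E[\,\cdot\,|\mathcal F_k]$.
Throughout, $1<p<\infty$, $q=p/(p-1)$ and $p^*=p\vee q$. Our subject is the
inequality
\begin{equation}\label{main}
\left\|\sum_{k=1}^n e_k\right\|_p\le C\left\|\sum_{k=1}^n d_k\right\|_p,
\qquad n=1,2,\dots,
\end{equation}
between two martingale difference sequences. Burkholder \cite{B1,B2} proved that
if $|e_k|\le|d_k|$ for all $k$, then \eqref{main} holds with $C=p^*-1$, and with
no smaller constant.

It was then found that a comparison of conditional laws suffices. The sequences
are \emph{tangent} if $d_k$ and $e_k$ have the same law given
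$\mathcal F_{k-1}$, and for such sequences \eqref{main} is due to Hitczenko
\cite{H} and Zinn \cite{Z}. Kwapie\'n and Woyczy\'nski \cite{KW} proved
\eqref{main} under \emph{strong domination}, which means that
\[ P(|e_k|>\lambda\,|\,\mathcal F_{k-1})\le P(|d_k|>\lambda\,|\,\mathcal F_{k-1}),
\qquad \lambda\ge0 . \]
Montgomery-Smith and Shen \cite{MS} relaxed this to the condition
\begin{equation}\label{weak}
E[s_k\vee|e_k|]\le E[s_k\vee|d_k|]
\end{equation}
for all $k$ and all bounded nonnegative predictable $(s_k)$. By
\cite[Remark 1]{MS}, this amounts to
$E_{k-1}(|e_k|-\lambda)_+\le E_{k-1}(|d_k|-\lambda)_+$ for all $\lambda\ge0$.
Equivalently, almost surely the regular conditional laws satisfy
\begin{equation}\label{convex}
E_{k-1}\phi(|e_k|)\le E_{k-1}\phi(|d_k|)
\end{equation}
for all convex nondecreasing $\phi$ at once. This is called \emph{weak
domination}.

Denote by $c_p^{\rm t}\le c_p^{\rm s}\le c_p$ the best constants in \eqref{main}
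for real-valued sequences under tangency, strong domination and weak domination,
respectively. Os\k{e}kowski \cite{O1} applied Burkholder's method to weak
domination, and obtained constants of the optimal order $p^*$, also in Hilbert
space. The best explicit estimate of which we are aware is his bound
$c_p\le3(p^*-1)$ (see \cite{O1,O2}). From below one has Burkholder's $p^*-1$.
Recently D'Emilio \cite{D} showed that the constant $p^*-1$ survives a
comparison of predictable brackets in continuous time, provided that $p\ge2$ and
the dominated martingale is continuous, or that $p\le2$ and the dominating
bracket comes from the continuous part.

It is natural to ask whether $c_p=p^*-1$. We show that this is nearly true, but
that it is false unless $p=2$.

\begin{thm}\label{t main}
For each $1<p<\infty$ we have $c_p=c_p^{\rm s}=c_q$, and
\[ p^*-1+\frac{p^*-2}{80}\le c_p\le p^*-1+\frac{p^*-2}{10}. \]
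\end{thm}

\begin{rem}
Theorem~\ref{t main} gives the exact order of the excess $c_p-(p^*-1)$, uniformly
in $p$, and its two bounds for $c_p$ differ by a factor less than $1.09$. The
proof also gives $c_p\ge1.039\,p^*$ for all sufficiently large $p^*$. We have not
determined the exact value of $c_p$ for any $p\neq2$.
\end{rem}

Burkholder's constant already fails in the smallest of the three classes.

\begin{thm}\label{t tangent}
For each $1<p<\infty$ we have
\[ c_p^{\rm t}=c_q^{\rm t}\ge p^*-1+\frac{p^*-2}{300}. \]
\end{thm}

The upper bound will be proved in the following stronger form, in which $(e_k)$
need not be a martingale difference sequence. This form is the one suited to
duality.

\begin{thm}\label{t hilbert}
Let $H$ be a separable real Hilbert space. Let $(d_k)$ be an $H$-valued
martingale difference sequence, and let $(e_k)$ be an $H$-valued adapted
sequence satisfying \eqref{weak}. Then for all $n$
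\begin{equation}\label{comp}
\left\|\sum_{k=1}^n (e_k-E_{k-1}e_k)\right\|_p
\le C\left\|\sum_{k=1}^n d_k\right\|_p
\end{equation}
with $C=p^*-1+(p^*-2)/10$. If $H=\mathbb R$, then the best constant in
\eqref{comp} is $c_p$.
\end{thm}

As an application, take $[0,1]^{\mathbb N}$ with its coordinate filtration. Let
$e_k=T_kd_k$, where $T_k$ acts in the $k$th variable, depends measurably on the
earlier ones, and is a contraction on both $L_1$ and $L_\infty$. Such an operator
does not increase $\int(|f|-\lambda)_+$, so Theorem~\ref{t hilbert} applies. This
gives \cite[Theorem 2]{MS} with the constant above, whether or not the $T_k$
preserve mean zero.

Both bounds rest on Burkholder's method \cite{B1,B3}. The function $u$ of
Section~2 is his, as is the construction of $W$ in Section~3. From Os\k{e}kowski
\cite{O1} we take the idea of bounding the increment of a special function by
convex functions of the two jumps. Our contribution is an exact decomposition of
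$u$, which isolates the one term that a jump of the dominated martingale can
gain. A slight dilation of one variable absorbs this term, and suitable cycles of
jumps show that some loss in the constant is unavoidable.

\section{The Upper Bound in the Case $p>2$}

In this section $p>2$ is fixed, and we prove the following.

\begin{pro}\label{p upper}
Under the hypotheses of Theorem~\ref{t hilbert}, inequality \eqref{comp} holds
with $C=p-1+(p-2)/10$.
\end{pro}

Let $\gamma=p^{1-p}/(p-1)$, and for $X,Y\ge0$ put
\begin{equation}\label{udef}
u(X,Y)=\gamma Y^p-\int_0^X r\Bigl(r\vee\frac{r+Y}{p}\Bigr)^{p-2}dr .
\end{equation}
Up to a constant factor this is Burkholder's function:
\[
u(X,Y)=\begin{cases}
\gamma\,(Y-(p-1)X)(X+Y)^{p-1}&\text{if }Y\ge(p-1)X,\\
\frac1p\bigl((p-1)^{-p}Y^p-X^p\bigr)&\text{if }Y\le(p-1)X.
\end{cases}
\]
In these two regions $u_Y$ equals, respectively,
\begin{equation}\label{uY}
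\gamma p\,(X+Y)^{p-2}(Y-(p-2)X)\qquad\text{and}\qquad (p-1)^{-p}Y^{p-1}.
\end{equation}
So $u$ is of class $C^1$, it is convex and nondecreasing in $Y$, and
$u_X(0,Y)=u_Y(X,0)=0$. Hence $U(x,y)=u(|x|,|y|)$ is a $C^1$ function on
$H\times H$ which is homogeneous of degree $p$ and convex in $y$. Moreover
\begin{equation}\label{major}
u(X,Y)\ge\tfrac1p\bigl((p-1)^{-p}Y^p-X^p\bigr),
\end{equation}
because by \eqref{udef} the difference of the two sides is nonincreasing in $X$,
and it vanishes for large $X$.

Put $\theta=(p-2)/p$, and define
\[ \mu(r)=\Bigl(1+\frac rp\Bigr)^{p-2}-1,\qquad
F(t)=\int_0^\infty(t-r)_+\,\mu(r)\,dr . \]
Thus $F$ is convex and nondecreasing on $\mathbb R$, and vanishes for $t\le0$.
The inequality $\exp(x)\le(2+x)/(2-x)$ for $0\le x<2$, in either its exponential
or its logarithmic form, shows that for $0\le r\le1$
\begin{equation}\label{mu}
\frac{(p-2)r}{p+r/2}\le(p-2)\log\Bigl(1+\frac rp\Bigr)\le\mu(r)
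\le\exp(\theta r)-1\le\frac{2\theta r}{2-\theta r}.
\end{equation}
Finally, let $m(Y)=1\wedge(p-Y)_+$ and
\[ D(X,Y)=\int_{m(Y)}^X r\Bigl[\Bigl(r\vee\frac{r+Y}{p}\Bigr)^{p-2}-1\Bigr]dr . \]
The integrand has the sign of $r-m(Y)$, so $D\ge0$. This function measures how
far $u(X,Y)+X^2/2$ lies below its maximum over $X$. A similar maximization is
used in \cite[Section 4]{D} for jumps of the dominating martingale alone.

\begin{lem}\label{l decomp}
There is a convex $C^1$ function $\rho$ on $[0,\infty)$, which is affine on
$[p-1,\infty)$ and has $\rho'(0)=0$, such that
\[ u(X,Y)=\tfrac12(Y^2-X^2)-\rho(Y)+F(Y-p)-D(X,Y). \]
\end{lem}

\begin{proof}
By \eqref{udef}, $u(X,Y)=a(Y)-X^2/2-D(X,Y)$, where
$a(Y)=u(m(Y),Y)+m(Y)^2/2$. Since $u_X(m(Y),Y)=-m(Y)$, we have
$a'(Y)=u_Y(m(Y),Y)$. By \eqref{uY}, on the intervals $[0,p-1]$, $[p-1,p]$ and
$[p,\infty)$ this equals
\[ \frac{Y^{p-1}}{(p-1)^p},\qquad Y-\frac{p(p-2)}{p-1},\qquad
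\frac p{p-1}\Bigl(\frac Yp\Bigr)^{p-1}. \]
Set $\rho(Y)=Y^2/2+F(Y-p)-a(Y)$. On $[0,p-1]$ we get
$\rho'(Y)=Y-(p-1)^{-p}Y^{p-1}$, which is increasing. On $[p-1,\infty)$ we get
$\rho'(Y)=p(p-2)/(p-1)$.
\end{proof}

Now we fix the constants. Let
\[ \eta=\frac{p-2}{p-1},\qquad K=1+\frac\eta{10},\qquad L=\frac1K, \]
\[ \alpha=1-L^2,\qquad \beta=K^2-1,\qquad
\Lambda=\eta\Bigl(\frac1{13}-\frac1{25p}\Bigr). \]
Then $\beta\ge\eta/5$. As $\alpha$ is a concave function of $\eta\in[0,1]$, we
also have $\alpha\ge21\eta/121\ge2\Lambda$. Since $13p-8.5\ge8.75p$,
\begin{equation}\label{Lambda}
\Bigl(\frac{3(p+1/2)}{p-2}+\frac2\beta\Bigr)^{-1}
\ge\frac{\eta(p-1)}{13p-8.5}
=\frac{\eta}{13}\Bigl(1-\frac{4.5}{13p-8.5}\Bigr)\ge\Lambda .
\end{equation}

\begin{lem}\label{l scalar}
Let $I(z)=\int_1^{z\vee1}(r^{p-1}-r)\,dr$. Then for all $z\ge0$
\[ F(Lz)\le\Lambda(z\wedge1)^3+\tfrac12\alpha z^2+I(z). \]
\end{lem}

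\begin{proof}
Let $L_0=10/11$ and $\sigma=\theta(L/L_0)^3$. We have $\theta=\eta(1-1/p)$ and
$L/L_0\le1+\frac1{10(p-1)}$, so that
\[ \sigma\le\eta\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac1{3(p-1)}\Bigr)
=\eta\Bigl(1-\frac2{3p}\Bigr). \]
Also $L\theta\le L\eta\le L_0$. So by \eqref{mu} and the convexity of the
exponential, $L^2\mu(Lz)\le\sigma L_0^2(\exp(L_0z)-1)$ for $0\le z\le1$. We
integrate this once and twice, and use $\exp(L_0)<2.4821$, to obtain
\begin{align*}
LF'(L)&\le\sigma L_0\bigl(\exp(L_0)-1-L_0\bigr)\le0.521\,\sigma,\\
F(Lz)&\le\sigma z^3\bigl(\exp(L_0)-1-L_0-\tfrac12L_0^2\bigr)\le0.16\,\sigma z^3
\qquad(0\le z\le1).
\end{align*}
Next,
\begin{equation}\label{margin}
\Lambda+\frac\alpha2-0.16\,\sigma
\ge\eta\Bigl(\frac1{13}+\frac{21}{242}-0.16+\frac1{15p}\Bigr)
\ge\frac{0.07\,\eta}p,
\end{equation}
because $\frac1{13}+\frac{21}{242}>0.1636$ and $p>2$. This proves the lemma for
$z\le1$.

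For $z\ge1$, the derivative of the left side minus the right side is
\[ J(z)=LF'(Lz)+L^2z-z^{p-1}. \]
We have $J(1)\le0.521\sigma-\alpha\le\eta(0.3475-0.347/p)\le0.35\,\theta$.
Since $1+Lz/p\le z(1+1/p)$ and $\exp(\theta)\le(3p-2)/(p+2)$,
\begin{align*}
J'(z)&=L^2(1+Lz/p)^{p-2}-(p-1)z^{p-2}\\
&\le z^{p-2}\bigl(\exp(\theta)-p+1\bigr)\le-\frac{p(p-2)}{p+2}.
\end{align*}
Therefore, as $(p-1)(p+2)\le9p^2/8$,
\[ \int_1^zJ\le\frac{(0.35\,\theta)^2(p+2)}{2p(p-2)}
=\frac{0.06125\,\eta}{p}\cdot\frac{(p-1)(p+2)}{p^2}\le\frac{0.07\,\eta}p . \]
By \eqref{margin}, this does not exceed the margin available at $z=1$.
\end{proof}

\begin{lem}\label{l key}
For each $x,y\in H$ there is a convex nondecreasing function $\phi$ on
$[0,\infty)$, with $\phi(t)=O(t^p)$ at infinity, such that for all $h,l\in H$
\begin{multline*}
U(x+h,y+l)-U(x,y)-\langle U_x(x,y),h\rangle-\langle U_y(x,y),l\rangle\\
\le\phi(|l|)-\phi(L|h|).
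\end{multline*}
\end{lem}

\begin{proof}
If $x=y=0$, then $\phi(t)=\gamma t^p$ will do, since
$u(X,Y)\le\gamma Y^p-X^p/p$ and $\gamma\le1/p$. Otherwise, by homogeneity, we may
assume that $(|x|+|y|)\vee p|x|=p$. Put $\xi=|x|$. Then $\xi\le1$ and
$|y|\le p-\xi$, and $|y|=p-\xi$ if $\xi<1$. In particular $m(|y|)=\xi$. We take
\[ \phi(t)=\tfrac12t^2+\psi(t),\qquad \psi(t)=F(t-\xi)\vee\tfrac12\beta t^2 . \]

Write $s=|h|$, $t=|l|$, $X=|x+h|$ and $Y=|y+l|$. The nonnegative $C^1$ functions
$F(|\cdot|-p)$ and $D(|\cdot|,|\cdot|)$ vanish at $y$ and at $(x,y)$
respectively, and hence so do their gradients. Also $\rho(|\cdot|)$ is convex.
So by Lemma~\ref{l decomp}, the left side of the required inequality is at most
$\frac12(t^2-s^2)+F(Y-p)-D(X,Y)$. It therefore suffices to prove that
\begin{equation}\label{goal}
\psi(Ls)\le\tfrac12\alpha s^2+\bigl[\psi(t)-F(Y-p)\bigr]+D(X,Y).
\end{equation}
The bracket is nonnegative, because $Y-p\le t-\xi$. As $\beta L^2=\alpha$, we
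need only consider the case $\psi(Ls)=F(Ls-\xi)>0$. Then $z=s-\xi$ is positive,
and we have $X\ge z$ and $\psi(Ls)\le F(Lz)$.

Let $z_1=z\wedge1$ and $v=z_1\wedge m(Y)$. We claim that
\begin{align}
D(X,Y)&\ge\int_v^{z_1}r\mu(r-v)\,dr+I(z),\label{first}\\
\psi(t)-F(Y-p)&\ge\tfrac12\beta(v-\xi)_+^2.\label{second}
\end{align}
If $m(Y)>z_1$, then $z<1$ and the right side of \eqref{first} is zero. Otherwise
$v=m(Y)$, and the integrand defining $D$ is nonnegative on $[v,X]$. It is always
at least $r^{p-1}-r$. If $v<z_1$, then $Y\ge p-v$, so it is also at least
$r\mu(r-v)$. This proves \eqref{first}. For \eqref{second} we may suppose that
$v>\xi$. Then $|y|=p-\xi$ and $Y\le p-v$. Hence $F(Y-p)=0$ and $t\ge v-\xi$,
which gives \eqref{second}.

By \eqref{mu},
\[ \int_v^{z_1}r\mu(r-v)\,dr\ge\frac{p-2}{p+1/2}\int_v^{z_1}r(r-v)\,dr
\ge\frac{p-2}{3(p+1/2)}\,z_1(z_1-v)^2 . \]
Now $(z_1-v)+(v-\xi)_+\ge(z_1-\xi)_+$ and $z_1\le1$. So the Cauchy--Schwarz
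inequality and \eqref{Lambda} show that the right side of \eqref{goal} is at least
\begin{multline*}
\tfrac12\alpha(z+\xi)^2+\Lambda z_1(z_1-\xi)_+^2+I(z)\\
\ge\tfrac12\alpha z^2+\Lambda z_1^3+I(z)+\xi(\alpha z-2\Lambda z_1^2).
\end{multline*}
The last term is nonnegative, since $\alpha\ge2\Lambda$ and $z\ge z_1^2$. Thus
\eqref{goal} follows from Lemma~\ref{l scalar}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p upper}]
We may suppose that $d_1,\dots,d_n$ are in $L_p$, and then so are
$e_1,\dots,e_n$. Put
\[ \bar e_k=E_{k-1}e_k,\qquad f_k=K\sum_{j=1}^kd_j,\qquad
g_k=\sum_{j=1}^k(e_j-\bar e_j). \]
Apply Lemma~\ref{l key} at the $\mathcal F_{k-1}$-measurable point
$(x,y)=(f_{k-1},g_{k-1}-\bar e_k)$ with $(h,l)=(Kd_k,e_k)$, and integrate against
the regular conditional law of $(d_k,e_k)$. This is done at each sample point
separately, so no measurable choice of $\phi$ is needed. By \eqref{convex}, and
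then by the convexity of $U$ in $y$,
\[ E_{k-1}U(f_k,g_k)\le U(x,y)+\langle U_y(x,y),\bar e_k\rangle
\le U(f_{k-1},g_{k-1}). \]
Hence $EU(f_n,g_n)\le0$, and \eqref{major} gives
$\|g_n\|_p\le(p-1)\|f_n\|_p$. Finally, $K(p-1)=p-1+(p-2)/10$.
\end{proof}

\section{The Lower Bounds in the Case $p>2$}

All sequences in this section are real-valued. The first two lemmas hold for
every $1<p<\infty$. Fix one of two classes of pairs $((d_k),(e_k))$ of martingale
difference sequences: the tangent pairs, or the pairs with strong domination.
Suppose that \eqref{main} holds in this class with a finite constant $C$. Define
\[ W(x,y)=\sup E\left[\Bigl|y+\sum_{k=1}^ne_k\Bigr|^p
-C^p\Bigl|x+\sum_{k=1}^nd_k\Bigr|^p\right], \]
where the supremum is over all $n$ and all pairs in the class on finite
probability spaces. Such a pair $(d,e)$ of length one will be called a
\emph{step}.

\begin{lem}\label{l W}
The function $W$ is finite, locally Lipschitz, and homogeneous of degree $p$. It
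is convex in $y$ and concave on lines of slope $\pm1$, and
$W(x,y)\ge|y|^p-C^p|x|^p$. For every step $(d,e)$,
\begin{equation}\label{step}
EW(x+d,y+e)\le W(x,y).
\end{equation}
In the case of strong domination, $W$ is even in each variable.
\end{lem}

\begin{proof}
The homogeneity, the symmetry, the convexity in $y$ and the lower bound are
immediate from the definition, and $W(0,0)=0$ by \eqref{main}. To get
\eqref{step}, follow each outcome of the step by an arbitrary pair from the
class, and take the supremum over these pairs.

If $\varepsilon$ is a random sign, then $(t\varepsilon,t\varepsilon)$ and
$(t\varepsilon,-t\varepsilon)$ are steps in either class. So $W$ is midpoint
concave on lines of slope $\pm1$. In particular $W(t,t)+W(-t,-t)\le0$ and
$W(x,y)+W(y,x)\le2W(\frac{x+y}2,\frac{x+y}2)$, whence $W$ is finite. A midpoint
concave function that is locally bounded below is concave. Finally, a finite
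function on the plane that is concave in two independent directions is locally
Lipschitz.
\end{proof}

\begin{lem}\label{l cycle}
In the case of strong domination, suppose that $W$ is differentiable at $(x,y)$.
If $d,e\in L_p$, and $|d|$ and $|e|$ have the same law, then
\[ EW(x+d,y+e)\le W(x,y)+W_x(x,y)\,Ed+W_y(x,y)\,Ee . \]
\end{lem}

\begin{proof}
Suppose first that $d$ and $e$ are simple. For $0<\epsilon<1$ put
\[ (z_1,z_2)=-\frac\epsilon{1-\epsilon}(Ed,Ee),\qquad z_3=|z_1|+|z_2| . \]
Mix the law of $(d,e)$, with weight $\epsilon$, with the two points
$(z_1\pm z_3,z_2)$, each with weight $(1-\epsilon)/2$. The result has mean zero,
and it is a step because $|z_1\pm z_3|\ge|z_2|$. Apply \eqref{step}, subtract
$(1-\epsilon)W(x,y)$, divide by $\epsilon$, and let $\epsilon\to0$.

In general, apply this to $(\pi_j(d),\pi_j(e))$, where the $\pi_j$ are odd simple
functions with $|\pi_j(t)|\le|t|$ and $\pi_j(t)\to t$, and use dominated
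convergence.
\end{proof}

For the rest of this section $p>2$, and we use the notation of Section~2 with
$H=\mathbb R$. By \eqref{mu} we have $\mu(r)\ge\theta(r-r^2/4)$ on $[0,1]$, and so
\begin{equation}\label{Flow}
F(T)\ge\tfrac7{48}\,\theta T^3\qquad(0\le T\le1).
\end{equation}

\begin{pro}\label{p tangent}
If $p>2$, then $c_p^{\rm t}\ge p-1+(p-2)/300$.
\end{pro}

\begin{proof}
Take the tangent class and $C=c_p^{\rm t}\vee(p-1)$. Put $\delta=C-(p-1)$ and
$T=p/(C+1)$. By Proposition~\ref{p upper}, $10/11\le T\le1$.

On the rays $y=C|x|$ we have $W\ge0$. By concavity on the segments of slope
$\pm1$ that join these rays to the positive $y$-axis,
\[ W(x,y)\ge W(0,1)\,(y-C|x|)(|x|+y)^{p-1}\qquad\text{for }y\ge C|x| . \]
There is equality at $(0,p)$, and $W(0,1)\ge1$. On this cone, the right side is a
positive multiple of
\[ U(x,y)-\frac{\delta|x|}{p-1}\Bigl(\frac{|x|+y}p\Bigr)^{p-1}. \]
Let $(d,e)$ be a step such that $e\ge-1$ and $(d,p+e)$ stays in the cone. We
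apply \eqref{step} at $(0,p)$, and expand $U$ by Lemma~\ref{l decomp}. Since
$Ee=0$, $Ee^2=Ed^2$, and $\rho$ is affine on $[p-1,\infty)$, we obtain
\begin{equation}\label{test}
E\bigl[F(e)-D(|d|,p+e)\bigr]
\le\frac\delta{p-1}\,E\Bigl[|d|\Bigl(1+\frac{|d|+e}p\Bigr)^{p-1}\Bigr].
\end{equation}

Give probability $\epsilon$ to each of the six points
\[ (0,T),\qquad(T,-T),\qquad\Bigl(-\frac{jT}4,-\frac{(j-1)T}4\Bigr)
\quad(j=1,2,3,4), \]
and the remaining probability to $(z,z)$, where
$z=3T\epsilon/(2-12\epsilon)$. The two coordinates have the same law and mean
zero. For small $\epsilon$ this is a step to which \eqref{test} applies.

We have $D(0,p+T)=D(T,p-T)=0$. By \eqref{mu}, $\mu(r)\le\frac87\theta r$ for
$r\le\frac14$, and so
\[ \sum_{j=1}^4D\Bigl(\frac{jT}4,\,p-\frac{(j-1)T}4\Bigr)
\le\sum_{j=1}^4\frac{jT}4\int_0^{T/4}\mu(r)\,dr\le\frac5{56}\,\theta T^3 . \]
The point $(z,z)$ contributes $o(\epsilon)$ to the left side of \eqref{test}.
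Dividing by $\epsilon$, letting $\epsilon\to0$ and using \eqref{Flow}, we get
\[ \Bigl(\frac7{48}-\frac5{56}\Bigr)\theta T^3
\le\frac{\delta T}{p-1}\Bigl(1+\frac52\exp(1/4)+\frac32\Bigr)
\le\frac{6\delta T}{p-1}. \]
As $(p-1)\theta\ge(p-2)/2$, it follows that
\[ \delta\ge\frac{19}{336}\cdot\frac{100}{121}\cdot\frac{p-2}{12}
>\frac{p-2}{300}. \qedhere \]
\end{proof}

Under strong domination there is a more efficient cycle, of length two.

\begin{pro}\label{p strong}
If $p>2$, then $T=p/(c_p^{\rm s}+1)$ satisfies
\begin{equation}\label{Tineq}
\Bigl(1+\frac Tp\Bigr)^p\le\Bigl(1-\frac T2\Bigr)\Bigl(6-T-\frac Tp\Bigr).
\end{equation}
Consequently $c_p^{\rm s}\ge p-1+(p-2)/80$, and $c_p^{\rm s}\ge1.039\,p$ for all
sufficiently large $p$.
\end{pro}

\begin{proof}
Take the class with strong domination and $C=c_p^{\rm s}$. By
Proposition~\ref{p tangent}, $T<1$. The function $w(x)=W(x,1-x)$ is concave on
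$[0,1]$ and nonnegative on $[0,T/p]$, and $w(0)\ge1$. The concave function
$t\mapsto W(t,1+t)$ has left derivative $-w'(0+)$ and right derivative
$2pw(0)+w'(0+)$ at zero. Hence $w'(0+)\le-pw(0)$, and
\begin{equation}\label{axis}
w(x)\le w(0)(1-px).
\end{equation}

Let $0<\xi<T/(2p)$ be a point at which $w$ is differentiable. By homogeneity,
$W$ is differentiable at $(\xi,1-\xi)$, with
\[ W_x=pw(\xi)+(1-\xi)w'(\xi),\qquad W_y=pw(\xi)-\xi w'(\xi). \]
Apply Lemma~\ref{l cycle} at this point, with $(d,e)$ equal to $(-\xi,3\xi)$ or
$(-3\xi,-\xi)$ with equal probabilities. The points reached are $(0,1+2\xi)$ and
$(-2\xi,1-2\xi)$, so
\[ (1+2\xi)^pw(0)+w(2\xi)\le(2-2p\xi)w(\xi)-(4-2\xi)\,\xi w'(\xi). \]
By concavity, $0\le w(2\xi)\le w(\xi)+\xi w'(\xi)$. Together with \eqref{axis},
this gives
\[ (1+2\xi)^pw(0)\le(6-2p\xi-2\xi)\,w(\xi)\le(6-2p\xi-2\xi)(1-p\xi)\,w(0). \]
Letting $\xi\to T/(2p)$, we obtain \eqref{Tineq}.

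Let $G(T)$ denote the left side of \eqref{Tineq} minus the right side. For
$0\le t\le1$,
\[ 0<G'(t)=\Bigl(1+\frac tp\Bigr)^{p-1}+3+\Bigl(1+\frac1p\Bigr)(1-t)
\le\exp(t)+3+\tfrac32(1-t)<\tfrac{23}4 . \]
Also, by \eqref{Flow},
\[ G(1)=\Bigl(1+\frac1p\Bigr)^p-\frac52+\frac1{2p}=\frac{p-1}p\,F(1)
\ge\frac{7\theta}{96}. \]
Since $G(T)\le0$, we conclude that $1-T\ge7\theta/552$. Hence
\[ c_p^{\rm s}+1-p\ge p(1-T)\ge\frac{7(p-2)}{552}>\frac{p-2}{80}. \]
Finally, as $p\to\infty$, $G(0.962)$ tends to
$\exp(0.962)-0.519\cdot5.038>0$. Thus $T<0.962$ for large $p$, and the last
assertion follows because $1/0.962>1.039$.
\end{proof}

\section{The General Case}

We now pass from an exponent to its conjugate. An argument of the same type, for
predictable brackets, appears in \cite[Section 2]{D}.

\begin{lem}\label{l dual}
Let $1<p<\infty$, and fix $H$.
\begin{enumerate}
\item[(a)] Suppose that \eqref{comp} holds with exponent $q$ and constant $C$, on
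every filtered probability space, whenever $(|d_k|)$ and $(|e_k|)$ are tangent.
Then it holds with exponent $p$ and constant $C$ whenever \eqref{weak} is
satisfied.
\item[(b)] We have $c_p^{\rm t}=c_q^{\rm t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f=\sum_{k=1}^nd_k\in L_p$ and $g=\sum_{k=1}^n(e_k-E_{k-1}e_k)$, and suppose
that $\|g\|_p>0$. Multiply both sequences by one independent random sign, which
is revealed at an additional first step where both sequences are zero. This
preserves the hypotheses and the norms, so we may assume that $g$ is symmetric.
Then $Z=|g|^{p-2}g/\|g\|_p^{p-1}$ has mean zero, and $\|Z\|_q=1$. With
$b_k=E_kZ-E_{k-1}Z$, we have
\[ Z=\sum_{k=1}^nb_k,\qquad \|g\|_p=\sum_{k=1}^nE\langle e_k,b_k\rangle . \]
Let $(\zeta_k)$ be independent uniform variables on $[0,1]$, independent of
everything so far, and adjoin $\zeta_1,\dots,\zeta_k$ to $\mathcal F_k$. This does
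not change the conditional law of $(d_k,e_k,b_k)$ given the past.

(a) Let $d_k^\#$, $e_k^\#$, $b_k^\#$ be the decreasing rearrangements on $[0,1]$
of $|d_k|$, $|e_k|$, $|b_k|$ under this conditional law. Since
\[ \int_0^te_k^\#=\inf_{\lambda\ge0}\bigl(\lambda t+E_{k-1}(|e_k|-\lambda)_+\bigr), \]
and likewise for $d_k$, we have $\int_0^te_k^\#\le\int_0^td_k^\#$ for all $t$. If
$\nu_k$ is the conditional law of $|d_k|$, then
\[ V_k=\nu_k\bigl((|d_k|,\infty)\bigr)+\zeta_k\,\nu_k\bigl(\{|d_k|\}\bigr) \]
is conditionally uniform, and $|d_k|=d_k^\#(V_k)$ almost surely. Put
$b_k'=b_k^\#(V_k)\,d_k/|d_k|$, where $0/|0|$ stands for a fixed unit vector. Then
$(|b_k'|)$ and $(|b_k|)$ are tangent. By the Hardy--Littlewood rearrangement
inequality, and because $b_k^\#$ is nonnegative and nonincreasing,
\[ E_{k-1}\langle e_k,b_k\rangle\le\int_0^1e_k^\#b_k^\#\le\int_0^1d_k^\#b_k^\#
=E_{k-1}\langle d_k,b_k'\rangle . \]
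As $(d_k)$ is a martingale difference sequence, it follows that
\[ \|g\|_p\le E\Bigl\langle f,\sum_{k=1}^n(b_k'-E_{k-1}b_k')\Bigr\rangle
\le C\|f\|_p\|Z\|_q=C\|f\|_p . \]

(b) Now let $(d_k)$ and $(e_k)$ be real and tangent. Take a kernel that gives the
law of $b_k$ conditionally on $\mathcal F_{k-1}$ and $e_k$. Evaluate it at $d_k$
in place of $e_k$, and use $\zeta_k$ to draw $b_k'$ from it. Then $(d_k,b_k')$ and
$(e_k,b_k)$ have the same law given $\mathcal F_{k-1}$. So $(b_k')$ is a
martingale difference sequence tangent to $(b_k)$, and
\[ \|g\|_p=\sum_{k=1}^nE[d_kb_k']=E\Bigl[f\sum_{k=1}^nb_k'\Bigr]
\le c_q^{\rm t}\|f\|_p . \]
Thus $c_p^{\rm t}\le c_q^{\rm t}$, and we may exchange $p$ and $q$.
\end{proof}

\begin{lem}\label{l centre}
Let $1<p<\infty$ and $H=\mathbb R$. If $(|d_k|)$ and $(|e_k|)$ are tangent, then
\eqref{comp} holds with $C=c_p^{\rm s}$.
\end{lem}

\begin{proof}
Let $W$ be the function of Section~3 for strong domination and $C=c_p^{\rm s}$,
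which is finite by \cite{KW}. Let $d,e\in L_p$ be such that $Ed=0$, and $|d|$ and
$|e|$ have the same law. Wherever $W$ is differentiable, Lemma~\ref{l cycle} and
the convexity in $y$ give
\[ EW(x+d,y+e)\le W(x,y)+W_y(x,y)\,Ee\le W(x,y+Ee). \]
Such points are dense by Rademacher's theorem. The two outer expressions are
continuous in $(x,y)$, so the inequality between them holds everywhere. That is,
$EW(x+d,y+e-Ee)\le W(x,y)$ for all $x$ and $y$. Applying this to the conditional
laws of $(d_k,e_k)$, we get
\[ EW\Bigl(\sum_{k=1}^nd_k,\ \sum_{k=1}^n(e_k-E_{k-1}e_k)\Bigr)\le W(0,0)=0 . \]
Since $W(x,y)\ge|y|^p-C^p|x|^p$, this gives \eqref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t hilbert}]
For $p>2$ the inequality is Proposition~\ref{p upper}, and for $p<2$ it then
follows from Lemma~\ref{l dual}(a). For $p=2$ it follows from orthogonality, since
$E|e_k-E_{k-1}e_k|^2\le E|e_k|^2\le E|d_k|^2$.

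Let $\tilde c_p$ be the best constant in \eqref{comp} for $H=\mathbb R$.
Lemmas~\ref{l centre} and~\ref{l dual}(a) show that $\tilde c_p\le c_q^{\rm s}$
and $\tilde c_q\le c_p^{\rm s}$. Hence
\begin{equation}\label{chain}
c_p^{\rm s}\le c_p\le\tilde c_p\le c_q^{\rm s}\le c_q\le\tilde c_q\le c_p^{\rm s},
\end{equation}
and all these numbers are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t tangent}]
For $p\ne2$, combine Proposition~\ref{p tangent} with Lemma~\ref{l dual}(b). For
$p=2$, take $e_k=d_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
The equalities are contained in \eqref{chain}, and the upper bound in
Theorem~\ref{t hilbert}. The lower bound is trivial for $p=2$. Otherwise it
follows from Proposition~\ref{p strong}, because $c_p=c_{p^*}^{\rm s}$.
\end{proof}

\end{document}
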